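# Unitary representations of $B_3$ in every dimension: Hermitian triples and hives on a hexagon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tuba determined the irreducible unitary representations of the braid group $B_3$ of dimension $d\le5$ in terms of the eigenvalues of a generator. We remove the restriction on $d$. After a twist by a character, the irreducible unitary representations correspond bijectively to irreducible Hermitian triples with $0\le A_j\le\frac13$ and $A_0+A_1+A_2=\frac12$, with three characters left over. The possible spectra of a generator are the boundary values of hives of bounded slope on a lattice hexagon. This is one explicit system of $O(d^2)$ linear inequalities. We also determine which spectra, with arbitrary multiplicities, belong to irreducible representations, and show that this can be decided in polynomial time.

## 1. Introduction

### 1.1 Previous results

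Let $B_3=\langle\sigma_1,\sigma_2\mid\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2\rangle$. Tuba and Wenzl [TW] classified its simple representations of dimension $d\le5$. Tuba [T] proved that such a representation is unitarizable exactly when the eigenvalues of $\sigma_1$ are distinct, have modulus one, and satisfy $d-1$ explicit inequalities. Particular unitary families are known in higher dimensions [AR].

For general $d$, the best available tool has been the solution of the multiplicative Horn problem by Agnihotri–Woodward [AW] and Belkale [B1]. It describes the possible spectra by inequalities indexed by the nonzero Gromov–Witten invariants of all the Grassmannians $\mathrm{Gr}(k,d)$. Belkale made this list recursive [B2] and related rigid unitary local systems to vertices of such polytopes [B3]. Liu and Ding [LD] recently applied these inequalities to $B_3$, by computer, to exclude a spectrum of dimension 12.

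For sums of Hermitian matrices, the hives of Knutson and Tao [KT] replace the long list of inequalities by one small linear system. For products of unitary matrices, François and Tarrago [FT] give a model with many polytopes, indexed by tilings, for matrices with distinct eigenvalues. The matrices of orders 2 and 3 that arise from $B_3$ do not have distinct eigenvalues.

### 1.2 Normalization

Write $e(t)=\exp(2\pi it)$. Call a representation $\rho$ *normalized* if the centre of $B_3$ acts trivially. Every irreducible representation becomes normalized after twisting by a character. That character is unitary if the eigenvalues of $\rho(\sigma_1)$ have modulus one.

A normalized representation is the same as a pair
$$R=\rho(\sigma_1\sigma_2)^{-1},\qquad S=\rho(\sigma_1\sigma_2\sigma_1),\qquad R^3=S^2=1,$$
and then $T:=\rho(\sigma_1)=RS$. Its *type* is $\tau=(N;x_0,x_1,x_2)$, where
$$N=\dim\ker(S+1),\qquad x_j=\dim\ker(R-e(j/3)),\qquad d=x_0+x_1+x_2.$$
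Indices $j$ are read modulo 3. Call $\tau$ *admissible* if $1\le x_j\le\min(N,d-N)$ for all $j$.

A simple representation with $d\ge3$ has admissible type. Indeed, $R$ and $S$ have no common eigenvector, and the simple modules for two idempotents have dimension at most 2.

### 1.3 New results

The only irreducible normalized representations with $N=0$ are three characters. The first theorem classifies all the others that are unitary.

**Theorem A.** *Fix $N\ge1$. There is a bijection between the unitary equivalence classes of*

- *irreducible normalized unitary representations of $B_3$ with $\dim\ker(S+1)=N$, and*
- *irreducible triples of Hermitian $N\times N$ matrices with $0\le A_j\le\frac13$ and $A_0+A_1+A_2=\frac12$.*

*Under this bijection,*
$$x_j=\operatorname{rank}\big((\tfrac13-A_{j-1})A_j\big),\qquad
\det(y-T)=\prod_{j=0}^2\frac{\det\big(y-e(j/3+A_j)\big)}{(y-e(j/3))^{N-x_j}}.$$

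For admissible $\tau$, consider the lattice hexagon
$$H_\tau=\{i\in\mathbb Z^3:\ i_0+i_1+i_2=N,\ \ 0\le i_j\le x_j\}.$$
It is two-dimensional, although some sides may have length zero. Number its sides $0,\dots,5$ cyclically as follows:

- side $2j$ is $\{i_j=x_j\}$, of length $s_{2j}=N-x_j$;
- side $2j+1$ is $\{i_{j+2}=0\}$, of length $s_{2j+1}=x_j+x_{j+1}-N$.

The perimeter is $d$. A *hive* is a real function $h$ on the lattice points such that, in each rhombus made of two unit triangles, the sum over the obtuse vertices is at least the sum over the acute vertices. A hive is *bounded* if $|h(i)-h(i')|\le\frac16$ for adjacent points. It is *strict* if all the rhombus inequalities and all these bounds hold strictly.

Traverse sides $0,\dots,5$ in order. If the $k$-th boundary edge lies on side $n$, define the *boundary angle*
$$t_k=c_n+h(\text{start})-h(\text{end}),\qquad c_n=n/6. \tag{1}$$
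The angles sum to $C=\sum_n s_nc_n$, and $e(C)=\det R\det S$.

A *datum* is a pair $(\tau,\Lambda)$, where $\tau$ is admissible and $\Lambda$ is a multiset of $d$ complex numbers of modulus one with product $e(C)$. There is a unique way to write
$$\Lambda=\{e(t_1),\dots,e(t_d)\},\qquad t_1\le\dots\le t_d\le t_1+1,\qquad\sum t_k=C. \tag{2}$$
A *realization* of the datum is a unitary pair $(R,S)$ of type $\tau$ such that $RS$ has spectrum $\Lambda$.

**Theorem B.** *Let $(\tau,\Lambda)$ be a datum, with $t$ as in (2).*

1. *It has a realization if and only if some bounded hive on $H_\tau$ has boundary angles $t$.*
2. *It has an irreducible realization with $d$ distinct eigenvalues if and only if some strict hive has boundary angles $t$.*

For repeated eigenvalues, let $\mu_1,\mu_2,\dots$ be the multiplicities in $\Lambda$, and put
$$\operatorname{rig}=N^2+(d-N)^2+\sum x_j^2+\sum\mu_k^2-d^2.$$
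This is Katz's index of rigidity. Let $\kappa$ be the largest integer such that $(\tau,\Lambda)$ consists of $\kappa$ copies of a datum.

Call the datum *robust* if it remains realizable under all small changes of the distinct eigenvalues of $R$ and $T$ and of the eigenvalue $-1$ of $S$. The changes must preserve the multiplicities and the equation $\det R\det S=\det T$. We prove Theorem B(1) for these perturbed problems too, so robustness is a question about linear inequalities.

**Theorem C.** *A datum has an irreducible realization if and only if it is robust and either $\kappa=1$ or $\operatorname{rig}<0$.*

*Given rational numbers $\theta_1,\dots,\theta_d$, one can decide in polynomial time whether $\{e(\theta_k)\}$ is the spectrum of $\sigma_1$ in an irreducible unitary representation of $B_3$.*

The following corollary shows exactly how far a unitarizability test of Tuba's kind extends.

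**Corollary D.** *Let $\tau$ be admissible, and let $\nu$ be the number of interior lattice points of $H_\tau$.*

1. *Suppose $\nu=0$. A simple normalized representation of type $\tau$ is unitarizable if and only if the eigenvalues of $\sigma_1$ have modulus one and the function $h$ determined up to a constant by (1) and (2) is a strict hive. This case includes every admissible type with $d\le5$, and it occurs in every dimension $d\ge3$.*
2. *Suppose $\nu>0$. Every irreducible unitary representation of type $\tau$ with distinct eigenvalues shares its type and spectrum with a simple representation that is not unitarizable.*

Convexity of the set of spectra, and the existence of some finite test, already follow from [AW, B1]. To my knowledge, the bijection, the hexagon model and the polynomial-time test are new. The bijection passes through the Mehta–Seshadri theorem, so it does not give formulas for matrix entries.

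### 1.4 Quoted theorems

**(MS)** [MS, Bi]. Classes of unitary triples with product 1 correspond bijectively to polystable parabolic bundles of parabolic degree 0 on $(\mathbb P^1;0,1,\infty)$. Irreducible triples correspond to stable bundles. The eigenvalues are $e(\cdot)$ of the weights.

**(Bk)** A parabolic bundle on $(\mathbb P^1;0,\infty)$ is a direct sum of parabolic line bundles. This is Birkhoff factorization for Iwahori subgroups [PS, Ch. 8].

**(K)** [Ki, Kl]; for real weights see [KLM, GY]. Let $F_i\subset U$ be finitely many subspaces, and let $a_i>0$ satisfy $\sum a_i\dim F_i=\varphi\dim U$. The following are equivalent:

- $\sum a_i\dim(F_i\cap W)<\varphi\dim W$ for every proper nonzero subspace $W$;
- for some inner product, the orthogonal projections $\Pi_i$ onto the $F_i$ act irreducibly and satisfy $\sum a_i\Pi_i=\varphi$.

That inner product is unique up to a scalar.

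**(Sp)** [Sp, §1.6]. Let $\Delta=\{i\in\mathbb Z^3_{\ge0}:i_0+i_1+i_2=N\}$. For positive definite Hermitian $N\times N$ matrices $X_j$, write $\det(\sum y_jX_j)=\sum_{i\in\Delta}f_iy^i$. The set of all vectors $(\log f_i)$ contains a translate of the cone of hives on $\Delta$, and is contained in another translate of that cone.

Section 5 also uses standard facts about moduli of parabolic bundles and rigidity, which are stated there.

## 2. From unitary pairs to systems of subspaces

Fix $0<\varphi<1$. A *profile* is a finite-dimensional complex vector space $U$ together with a 1-periodic step function $u\mapsto F(u)$ from $\mathbb R$ to subspaces of $U$. Values at the jumps are ignored. Put
$$\delta(W)=\int_0^1\dim(F(u)\cap W)\,du-\varphi\dim W.$$
The profile is *semistable* if $\delta(U)=0$ and $\delta(W)\le0$ for all subspaces $W$. It is *stable* if, in addition, $U\ne0$ and $\delta(W)<0$ whenever $0\ne W\ne U$. Define
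$$F^\circ(u)=F(u-)\cap F(u+),\qquad x(u)=\dim\frac{F(u+)}{F^\circ(u)},\qquad \mu(u)=\dim\frac{F(u-)}{F^\circ(u)}.$$

**Theorem 2.1.** *Classes of irreducible pairs $(R,P)$, with $R$ unitary and $P\ne0$ an orthogonal projection, correspond bijectively to isomorphism classes of stable profiles. Here $\dim U=\operatorname{rank}P$. The multiplicity of $e(u)$ is $x(u)$ in $R$ and $\mu(u)$ in $T=R\,e(\varphi P)$.*

For $\dim U=1$ this is the interlacing criterion of Beukers and Heckman [BH].

*Proof.* Apply (MS) to the triple $(T,e(-\varphi P),R^{-1})$. We first describe the relevant bundles concretely.

The sections over $\mathbb C^*$ form a free $\mathbb C[z^{\pm1}]$-module $M$. At $1$ we take the weights to be $-\varphi$ and $0$. The parabolic structure there is a surjection $\pi:M\to U$ onto the part of weight $-\varphi$, with $\pi(zm)=\pi(m)$. The structures at $0$ and $\infty$ are given by the weighted order of vanishing $v$ at $0$ and the weighted order of pole $w$ at $\infty$. Multiplication by $z$ increases both $v$ and $w$ by 1.

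By (Bk), $M$ has a $\mathbb C$-basis $\mathcal B$, permuted freely by $z$, such that $v$ of a linear combination is the minimum over its terms and $w$ is the maximum. The eigenvalues of $T$ and $R$ are $e(v(b))$ and $e(w(b))$ respectively, one for each orbit in $\mathcal B$. The parabolic degree is
$$\deg M=\sum_{b\in\mathcal B/z}(v(b)-w(b))-\varphi\dim\pi(M).$$

Define $\deg M'$ in the same way for every submodule $M'$, using the restrictions of $v,w,\pi$. If $M'$ has colength $n$ in its saturation, then saturating increases the degree by at least $(1-\varphi)n$. So a bundle of degree 0 is stable exactly when $\deg M'<0$ for every submodule $0\ne M'\ne M$.

Let $H(u)=\{m:w(m)\le u\le v(m)\}$. This space is spanned by those $b\in\mathcal B$ whose interval $[w(b),v(b)]$ contains $u$. Using such a basis of $M'$, we obtain
$$\deg M'\le\int_0^1\dim(H(u)\cap M')\,du-\varphi\dim\pi(M'). \tag{3}$$
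Equality holds if the spaces $H(u)\cap M'$ span $M'$, because then no interval is empty.

*Step 1: a stable bundle gives a stable profile.* We have $v(b)>w(b)$ for all $b$. In rank one the difference is $\varphi$. In higher rank, deleting an orbit with $v(b)\le w(b)$ would leave a proper nonzero submodule of nonnegative degree.

Also, $\pi$ is injective on each $H(u)$. A nonzero $m\in H(u)\cap\ker\pi$ would generate a proper submodule of degree $v(m)-w(m)\ge0$.

Set $F(u)=\pi(H(u))$. Since $H(u\pm)\subset H(u)$, injectivity shows that $x(u)$ counts the intervals beginning at $u$ and $\mu(u)$ counts those ending at $u$. These are the asserted multiplicities.

We have $\delta(U)=\deg M=0$. For $0\ne W\ne U$, let $M'=\sum_u(H(u)\cap\pi^{-1}W)$, which is a proper submodule. If $M'=0$, then $\delta(W)=-\varphi\dim W<0$. Otherwise equality in (3) gives $\delta(W)\le\deg M'<0$.

*Step 2: every stable profile occurs.* Let $u_i$, $i\in\mathbb Z$, be its jumps, and let $F_i$ be its value on $(u_i,u_{i+1})$. Semistability and $0<\varphi<1$ give $\bigcap F_i=0$ and $\sum F_i=U$. Thus $F_{ab}=\bigcap_{a\le i\le b}F_i$ vanishes when $b-a$ is large.

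Choose, periodically, complements $C_{ab}$ to $F_{a-1,b}+F_{a,b+1}$ in $F_{ab}$. Then
$$F_i=\bigoplus_{a\le i\le b}C_{ab},\qquad F_{i-1}\cap F_i=\bigoplus_{a<i\le b}C_{ab}. \tag{4}$$
The summands span by descending induction on $b-a$. The dimensions agree because the two filtrations $(F_{ai})_a$ and $(F_{ib})_b$ of $F_i$ have a common adapted basis.

Let $M$ be the external direct sum of the $C_{ab}$. Let $z$ act by translation by one period, and let $\pi$ be the sum of the inclusions. Give $C_{ab}$ the interval $[u_a,u_{b+1}]$. By (4), $\pi$ maps $H(u)$ isomorphically onto $F(u)$ away from the jumps. It also maps $H(u_i)$ isomorphically onto $F_{i-1}+F_i$.

Hence $\deg M=0$, and (3) gives $\deg M'\le\delta(\pi M')\le0$ for every submodule. Suppose $M'\ne0$ has degree 0. Then $\pi M'$ is $0$ or $U$.

If $\pi M'=0$, some basis vector of $M'$ has $v\ge w$. This contradicts the injectivity of $\pi$ on the spaces $H(u)$. If $\pi M'=U$, equality forces $H(u)\subset M'$ for almost all $u$, so $M'=M$. Therefore $M$ is stable.

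*Step 3: the profile determines the bundle.* An isomorphism between the profiles of stable bundles $M,\widetilde M$ lifts through $\pi$ to isomorphisms $H(u)\to\widetilde H(u)$ away from the jumps. At a jump $u$, the two lifts agree on $H(u-)\cap H(u+)$, since $\tilde\pi$ is injective on $\widetilde H(u)$. So every $b\in\mathcal B$ has a well-defined image.

The resulting map $M\to\widetilde M$ commutes with $z$ and $\pi$, and its inverse is constructed in the same way. It preserves $v$ and $w$, because for generic $u$ we have $\{v\ge u\}=\sum_{u'\ge u}H(u')$ and $\{w\le u\}=\sum_{u'\le u}H(u')$. ∎

From now on fix $r_0<r_1<r_2<r_0+1$. Put $r_{j+3}=r_j+1$ and $\ell_j=r_{j+1}-r_j$. A pair of type $\tau$ now means that $R$ has eigenvalues $e(r_j)$ with multiplicities $x_j$, and $S=e(\varphi P)$ with $\operatorname{rank}P=N$. The *braid parameters* are $r_j=j/3$ and $\varphi=\frac12$.

The condition that $x(u)=0$ away from the $r_j$ says that $F$ decreases on each arc $(r_j,r_{j+1})$. Call such a profile a *three-arc profile*. Its *weights* $0\le\alpha_{j,1}\le\dots\le\alpha_{j,N}\le\ell_j$ are defined by
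$$\dim F(r_j+\xi)=\#\{k:\alpha_{j,k}>\xi\}\qquad(0<\xi<\ell_j).$$
We have $\mu(u)-x(u)=\dim F(u-)-\dim F(u+)$. So the spectrum of $T$ in Theorem 2.1, written as a formal sum of points, is
$$\Lambda=\sum_{j,k}[e(r_j+\alpha_{j,k})]-\sum_j(N-x_j)[e(r_j)]. \tag{5}$$

**Proof of Theorem A.** Apply Theorem 2.1 and then (K), and let $\Pi(u)$ be the orthogonal projection onto $F(u)$. Set $A_j=\int_{r_j}^{r_{j+1}}\Pi(u)\,du$. Then $0\le A_j\le\ell_j$ and $\sum A_j=\varphi$.

Conversely, $\Pi(r_j+\xi)$ is recovered as the spectral projection of $A_j$ for $(\xi,\infty)$. This gives the bijection. The rank formula follows from $F(r_j+)=\operatorname{im}A_j$ and $F(r_j-)=\ker(\ell_{j-1}-A_{j-1})$. The determinant formula is (5). ∎

**Corollary 2.2.** *A pair $(\tau,\Lambda)$ is realizable if and only if some semistable three-arc profile of dimension $N$ satisfies (5) and $x(r_j)\le x_j$ for all $j$. The profile may be taken to be a direct sum of stable profiles.*

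*Proof.* Decompose a realization into irreducibles, and add up the profiles of the summands with $P\ne0$. Each remaining summand is one-dimensional with $R=T=e(r_j)$. It increases both $x_j$ and the multiplicity of $e(r_j)$ in $\Lambda$ by one, so (5) is preserved.

Conversely, take a maximal chain of subspaces with $\delta=0$. The associated graded profile is a sum of stable profiles and has the same weights. Its numbers $x(u)$ are no larger, since $\operatorname{gr}F^\circ(u)\subset\operatorname{gr}F(u-)\cap\operatorname{gr}F(u+)$. Apply Theorem 2.1, and add summands with $P=0$ to reach the multiplicities $x_j$. ∎

## 3. Hives on the triangle and on the hexagon

Let $\varepsilon_j$ be the standard basis of $\mathbb Z^3$. An edge from $i$ to $i'=i-\varepsilon_j+\varepsilon_{j+1}$ has *direction $j$* and *label*
$$\varphi/3+h(i)-h(i').$$
For general parameters, call a hive *bounded* if all labels of direction $j$ lie in $[0,\ell_j]$. Define its boundary angles by (1), with
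$$c_{2j}=r_{j-1}+2\varphi/3,\qquad c_{2j+1}=r_j+\varphi/3.$$
Then $C=N\varphi+\sum x_jr_j-(N-x_0)$. For the braid parameters these are the definitions of §1. **We prove Theorem B(1) for all parameters.**

The rhombus inequalities say that a label of direction $j$ does not decrease when its edge is translated by $\varepsilon_{j+2}-\varepsilon_j$ or by $\varepsilon_{j+1}-\varepsilon_{j+2}$. So a hive on $\Delta$ has nondecreasing *boundary labels* $\alpha_{j,1},\dots,\alpha_{j,N}$ along the side from $N\varepsilon_j$ to $N\varepsilon_{j+1}$. Moreover,
$$\text{every label of direction }j\text{ lies in }[\alpha_{j,1},\alpha_{j,N}]. \tag{6}$$

The hexagon $H_\tau$ is obtained from $\Delta$ by cutting off a triangle of size $m=N-x_j$ at each corner $N\varepsilon_j$. At that corner use the coordinates $(a,b)=(i_{j-1},i_{j+1})$, and put
$$g(a,b)=h(a,b)-h(0,0)-a(\ell_{j-1}-\varphi/3)-b\varphi/3. \tag{7}$$
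Then $g$ is a hive. If $h$ is bounded, $g$ is nonincreasing in both variables. We say that $h$ satisfies the *corner conditions* if, at each corner,
$$g(p,q)=0\quad\text{for some }p,q\ge0\text{ with }p+q=N-x_j. \tag{8}$$

**Lemma 3.1.** *The bounded hives on $H_\tau$ are exactly the restrictions of the bounded hives on $\Delta$ that satisfy the corner conditions. The boundary angles of such a restriction satisfy (2), with $\Lambda$ given by (5) in terms of the boundary labels on $\Delta$.*

*Proof.* Start with a bounded hive on $\Delta$ satisfying (8). By monotonicity, $g=0$ on $[0,p]\times[0,q]$.

Put $D(a,b)=g(a,b+1)-g(a,b)$. A rhombus inequality gives $D(a+1,b)\ge D(a,b+1)$. Hence, for $a\ge p$ and $a+b<m$,
$$0\ge D(a,b)\ge D(p,a+b-p)=0.$$
Thus $g(a,m-a)=g(a,0)$ for $a\ge p$. Symmetrically, $g(m-b,b)=g(0,b)$ for $b\ge q$.

Assign the angle $r_j+\alpha_{j,k}$ to each boundary edge of $\Delta$. Consider the two paths from $(m,0)$ to $(0,m)$: one through $(0,0)$, and one along the hexagon. On both, substitution in (7) shows that the angle of an edge is
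$$r_j+g(\text{start})-g(\text{end}).$$
The identities just proved show that the second list of angles is the first with $m$ copies of $r_j$ deleted. This proves (5). The periodic list of angles of $\Delta$ is nondecreasing, so (2) follows as well.

Conversely, let $h$ be a bounded hive on $H_\tau$. At each corner define $g$ by (7), choosing the constant $h(0,0)$ so that the maximum of $g$ on the line $a+b=m$ is 0. Let this maximum be attained at $(p,q)$.

By admissibility, the points with $a+b=m+1$ and $a,b\ge1$ lie in $H_\tau$. Adding pairs of rhombus inequalities therefore shows that $g$ is concave along $a+b=m$. Define
$$\gamma_1(a)=\begin{cases}0&a\le p,\\ g(a,m-a)&a\ge p,\end{cases}\qquad
\gamma_2(b)=\begin{cases}0&b\le q,\\ g(m-b,b)&b\ge q.\end{cases}$$
Both functions are concave and nonincreasing. Extend $g$ to $a+b\le m$ by $g(a,b)=\gamma_1(a)+\gamma_2(b)$.

The rhombus inequalities inside the corner triangle hold by concavity. The remaining ones cross the cut and read
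$$g(a+1,b)+g(a,b+1)\ge g(a,b)+g(a+1,b+1),\qquad a+b=m-1.$$
If $a\ge p$, then $g(a,b)=g(a,b+1)$, and $g(a+1,b)\ge g(a+1,b+1)$ by boundedness on $H_\tau$. Otherwise $b\ge q$, and the argument is symmetric.

So the extension is a hive satisfying (8). At each corner we have $\alpha_{j,1}\ge0$ and $\alpha_{j-1,N}\le\ell_{j-1}$. For $m>0$ this holds because $\gamma_1,\gamma_2\le0$. For $m=0$ the two edges belong to $H_\tau$. By (6), the extension is bounded. ∎

## 4. Profiles and hives

By Corollary 2.2 and Lemma 3.1, Theorem B(1) follows from the next proposition.

**Proposition 4.1.** *Let $0\le\alpha_{j,1}\le\dots\le\alpha_{j,N}\le\ell_j$. The following are equivalent.*

1. *Some semistable three-arc profile has weights $\alpha$ and satisfies $x(r_j)\le x_j$ for all $j$.*
2. *Some hive on $\Delta$ has boundary labels $\alpha$ and satisfies the corner conditions.*

### 4.1 Triangles of inner products

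Fix $L>0$ and a three-arc profile. For an inner product $X$ on $U$, viewed as a positive definite matrix, let $A_j^X$ be the integral over $(r_j,r_{j+1})$ of the $X$-orthogonal projection onto $F(u)$. Put
$$\Phi_j(X)=X\exp\big(-L(A_j^X-\varphi/3)\big),\qquad\Phi=\Phi_2\circ\Phi_1\circ\Phi_0.$$
The eigenspaces of $A_j^X$ remain orthogonal for $\Phi_j(X)$, so $A_j^{\Phi_j(X)}=A_j^X$.

Write $\delta=\delta_0+\delta_1+\delta_2$, where
$$\delta_j(W)=\int_{r_j}^{r_{j+1}}\dim(F(u)\cap W)\,du-\tfrac\varphi3\dim W.$$
For every subspace $W$, with Gram determinants taken in any fixed basis of $W$,
$$\det(\Phi_j(X)|_W)\le e^{-L\delta_j(W)}\det(X|_W), \tag{9}$$
and equality holds for $W=U$.

To see this, take an orthonormal eigenbasis $e_k$ of $A_j^X$ with eigenvalues $\alpha_{j,k}$. Choose an echelon basis of $W$ whose vectors lie in $e_k+\operatorname{span}(e_l:l>k)$, for $k$ in a set $K$. Then $\delta_j(W)=\sum_{k\in K}(\alpha_{j,k}-\varphi/3)$. Every nonzero Plücker coordinate of $W$ has an index set $I$ with $\sum_I\alpha_{j,k}\ge\sum_K\alpha_{j,k}$. This gives (9).

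The idea of closing a polygon by a fixed point is due to Kapovich, Leeb and Millson [KLM]. We include a direct proof of the case we need.

**Lemma 4.2.** *If the profile is a direct sum of stable profiles, then $\Phi$ has a fixed point.*

*Proof.* By taking orthogonal sums we may assume the profile is stable. Fix a basis of $U$. Since $\Phi$ preserves determinants, $\Psi(Y)=\log\Phi(e^Y)$ is a continuous self-map of the traceless Hermitian matrices.

Suppose it has no fixed point. Apply Brouwer's theorem to $\Psi$ followed by radial retraction onto the ball of radius $n$. This gives $Y_n$ with $\|Y_n\|=n$ and $\Psi(Y_n)=\lambda_nY_n$, where $\lambda_n>1$. For the transported profile $F_n=e^{Y_n/2}F$, this says
$$\Phi^{F_n}(1)=e^{(\lambda_n-1)Y_n}.$$

After passing to a subsequence, we may assume that:

- for a fixed $0<k<N$, the gap after the $k$ largest eigenvalues of $Y_n$ tends to infinity;
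- the span $W_n$ of the corresponding eigenvectors tends to a subspace $W$;
- $F_n$ tends to a three-arc profile $F_\infty$.

Since $Y_n$ is traceless, $\Phi^{F_n}(1)$ has determinant at least 1 on $W_n$. Passing to the limit and applying (9) gives $\delta^{F_\infty}(W)\le0$.

Now let $E$ be a complement to $F(u)\cap W^\perp$ in $F(u)$. For large $n$, the $W_n$-components of unit vectors in $E$ are bounded below. Because of the growing gap, every limit of $e^{Y_n/2}E$ lies in $W$. Thus
$$\dim(F_\infty(u)\cap W)\ge\dim F(u)-\dim(F(u)\cap W^\perp).$$
Integrating gives $\delta^{F_\infty}(W)\ge-\delta(W^\perp)>0$, a contradiction. ∎

We also need a formula for the coefficients in (Sp). Choose coordinates in which $X_j=1$. Write $X_{j-1}=\sum\beta_kv_kv_k^*$ and $X_{j+1}=\sum\beta'_lw_lw_l^*$, with orthonormal bases $(v_k)$ and $(w_l)$. In the coordinates of corner $j$, the Cauchy–Binet formula gives
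$$\frac{f_{(a,b)}}{f_{(0,0)}}=\sum_{|I|=a,\ |J|=b}\ \prod_{k\in I}\beta_k\prod_{l\in J}\beta'_l\ \|v_I\wedge w_J\|^2. \tag{10}$$
In particular, $f_{(0,b)}/f_{(0,0)}$ is within a factor $\binom Nb$ of the product of the $b$ largest $\beta'_l$.

### 4.2 Proof that (1) implies (2)

As in Corollary 2.2, we may assume the profile is a sum of stable profiles. For every $L$, Lemma 4.2 gives inner products with $X_{j+1}=\Phi_j(X_j)$ for all $j$ modulo 3.

By (Sp), the function $L^{-1}\log(f_i/f_{N\varepsilon_0})$ is within $O(1/L)$ of a hive. By (10), its boundary labels tend to $\alpha$ as $L\to\infty$. By (6), a subsequence converges to a bounded hive $h$ with boundary labels $\alpha$.

Fix a corner $j$ and use the inner product $X_j$. The space $F^\circ(r_j)$ lies in the $\ell_{j-1}$-eigenspace of $A_{j-1}^{X_j}$. It is orthogonal to $\ker A_j^{X_j}=F(r_j+)^\perp$. The dimensions of $F^\circ(r_j)$ and this kernel sum to $N-x(r_j)\ge N-x_j$.

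We can therefore choose $p$ of the $v_k$ in $F^\circ(r_j)$ and $q$ of the $w_l$ in the kernel, where $p+q=N-x_j$ and $p,q$ are independent of $L$. The corresponding term of (10) equals
$$\exp\big(L(p(\ell_{j-1}-\varphi/3)+q\varphi/3)\big).$$
Hence $g(p,q)\ge0$. Monotonicity gives $g(p,q)\le0$, so (8) holds. ∎

### 4.3 Proof that (2) implies (1)

By (Sp), for every $L$ there are inner products $X_j$ with $\log f_i=Lh(i)+O(1)$. Below, $\asymp$ means comparable within constants independent of $L$.

Choose a basis $(e_{j,k})_k$ that is orthogonal for both $X_j$ and $X_{j+1}$. By (10), it can be ordered so that
$$X_{j+1}(e_{j,k},e_{j,k})\asymp e^{-L(\alpha_{j,k}-\varphi/3)}X_j(e_{j,k},e_{j,k}). \tag{11}$$

*Step 1: the corner conditions give transversality.* By (8), the sum (10) at $(p,q)$ has the largest order of growth permitted by the bounds $\alpha_{j-1,k}\le\ell_{j-1}$ and $\alpha_{j,l}\ge0$. Some term must have that order. So for large $L$ there are index sets $I_{j-1}$ and $J_j$ with
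$$|I_{j-1}|+|J_j|=N-x_j,\qquad \alpha_{j-1,k}=\ell_{j-1}\ \ (k\in I_{j-1}),\qquad\alpha_{j,l}=0\ \ (l\in J_j),$$
and $\|v_{I_{j-1}}\wedge w_{J_j}\|\ge\eta$. Here $\eta>0$ is independent of $L$. Note that $I_j\cap J_j=\emptyset$.

Let $V_j$, $V_j'$ and $W_j$ be the spans of the $e_{j,k}$ with $k\in I_j$, $k\notin I_j$ and $k\in J_j$ respectively. For the inner product $X_j$ we have $V'_{j-1}=V_{j-1}^\perp$. The wedge estimate implies that orthogonal projection onto $V'_{j-1}$ is bounded below by $\eta$ on $W_j$.

*Step 2: adjusting the bases.* Consider maps $Q_j:V_j\to V_j'$, extended by zero on $V_j'$, whose $X_{j+1}$-operator norm is at most $2/\eta$. The triples $(Q_0,Q_1,Q_2)$ form a compact convex set. Put
$$G_j=1+Q_j,\qquad Z_j=G_j\operatorname{span}(e_{j,k}:k\notin J_j).$$

Normalize the basis $(e_{j,k})$ for $X_j$. By (11), the $(l,k)$ entry of $Q_j$ is then $O(e^{L(\alpha_{j,l}-\ell_j)/2})$. These entries are bounded, and they tend to zero for $l\in J_j$. Hence, uniformly in $Q_j$:

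- $G_j$ and $G_j^{-1}=1-Q_j$ are bounded for both $X_j$ and $X_{j+1}$;
- for $X_j$, the distance between $Z_j^\perp$ and $W_j$ tends to zero.

Continue to use the inner product $X_j$. For large $L$, projection onto $V'_{j-1}$ is bounded below by $\eta/2$ on $Z_j^\perp$. Its adjoint is the orthogonal projection $B:V'_{j-1}\to Z_j^\perp$. This has the right inverse $B^*(BB^*)^{-1}$, of norm at most $2/\eta$. Define
$$Q_{j-1}^{\rm new}=-B^*(BB^*)^{-1}\operatorname{pr}_{Z_j^\perp}\big|_{V_{j-1}}.$$
This is a continuous self-map of our compact convex set, and $(1+Q_{j-1}^{\rm new})V_{j-1}\subset Z_j$. By Brouwer's theorem we can choose the $Q_j$ so that
$$G_{j-1}V_{j-1}\subset Z_j\qquad\text{for all }j. \tag{12}$$

*Step 3: the profile.* Define
$$F(r_j+\xi)=G_j\operatorname{span}(e_{j,k}:\alpha_{j,k}>\xi),\qquad0<\xi<\ell_j.$$
Its weights are $\alpha$. We have $G_{j-1}V_{j-1}\subset F(r_j-)$ and $F(r_j+)\subset Z_j$. So (12) gives
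$$x(r_j)\le\dim Z_j-\dim V_{j-1}=x_j.$$
The boundary labels sum to $N\varphi$, so $\delta(U)=0$.

Let $\widetilde X_j=X_j(G_j^{-1}\cdot,G_j^{-1}\cdot)$. The bounds on $G_j^{\pm1}$, together with (11), give $\widetilde X_j\asymp X_j$ and $\Phi_j(\widetilde X_j)\asymp X_{j+1}$. By (9), there is a constant $K$, independent of $L$ and $W$, such that
$$\det(X_{j+1}|_W)\le K\,e^{-L\delta_j(W)}\det(X_j|_W).$$
Multiplying the three inequalities gives $L\delta(W)\le3\log K$.

Each $\delta(W)$ is a sum of some of the weights, minus $\varphi\dim W$. So its possible values lie in a finite set independent of $L$. For large $L$, therefore, $\delta(W)\le0$ for every $W$. ∎

This proves Theorem B(1) for all parameters $r_j,\varphi$.

## 5. Irreducibility

At an irreducible unitary pair $(R,S)$, the map
$$(k,k')\mapsto kRk^{-1}k'Sk'^{-1}$$
is a submersion to the unitary matrices of determinant $\det RS$. Indeed, the annihilator of the image of its derivative is the common centralizer of $R$ and $S$, which is scalar. The implicit function theorem gives the following.

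**(O)** If a datum has an irreducible realization, then all nearby triples of spectra satisfying the determinant condition are realizable.

We use these standard facts about parabolic bundles; see [MS, B1, Y]. Fix the degree and the multiplicities at the three points.

- The bundles form a smooth irreducible stack $\mathcal M$ of dimension $-\chi(E,E)=-\operatorname{rig}/2$.
- The Euler form $\chi=\dim\operatorname{Hom}-\dim\operatorname{Ext}^1$ is bilinear in the numerical invariants.
- Stability and semistability are open conditions.
- The stack of extensions $0\to E'\to E\to E''\to0$ with fixed invariants has dimension $-\chi(E',E')-\chi(E'',E'')-\chi(E'',E')$.

A stable bundle has only scalar endomorphisms, so its existence forces $\operatorname{rig}\le2$. The dimension counts below follow Schofield's method for quivers [Sc].

**Proof of Theorem C.** Robustness is necessary by (O), so assume the datum is robust.

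Choose finitely many nearby realizable weight systems whose convex hull contains the given one in its interior, within the hyperplane of parabolic degree zero. Since $\mathcal M$ is irreducible, a general $E\in\mathcal M$ is semistable for all of them, and hence for the given weights.

Suppose a proper nonzero subbundle $E'$ has parabolic degree zero for the given weights. Its parabolic degree is an affine function of the weights. This function is nonpositive on the convex hull and vanishes at an interior point, so it vanishes on the whole hyperplane. Hence the degree and multiplicities of $E'$ are $\theta$ times those of $E$, for some $0<\theta<1$.

The determinant condition says exactly that the ordinary degree is an integer. Thus $\kappa$ is the greatest common divisor of the degree and the multiplicities of $E$. If $\kappa=1$, no such $E'$ exists, and $E$ is stable.

If $\operatorname{rig}<0$, the extensions with a given $\theta$ form a stack of dimension
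$$(1-\theta(1-\theta))\dim\mathcal M<\dim\mathcal M.$$
There are finitely many possible $\theta$, so a general $E$ is again stable.

It remains to exclude stable bundles when $\kappa>1$ and $\operatorname{rig}\ge0$. Since $\kappa^2$ divides $\operatorname{rig}$, the bound $\operatorname{rig}\le2$ leaves only $\operatorname{rig}=0$.

The datum divided by $\kappa$ is also robust. Indeed, if $h$ is a bounded hive for $\kappa$ copies of a datum, then $i\mapsto h(\kappa i)/\kappa$ is a bounded hive for that datum. So the divided datum has stable bundles, and their moduli space has dimension one.

Direct sums of $\kappa$ pairwise nonisomorphic such bundles have $\kappa$ parameters and $\kappa$-dimensional automorphism groups. They form a constructible subset of $\mathcal M$ of dimension $0=\dim\mathcal M$, which is therefore dense. The open stable locus must be empty.

For the algorithm, the cases $d\le2$ are explicit in [T]. For $d\ge3$, the determinant leaves at most $6d$ normalizing twists, and there are $O(d^3)$ types. The $O(d^2)$ hive constraints are jointly linear in $h,r_j,\varphi,t$. Choose a basis of the space of allowed perturbations, which has dimension $O(d)$. By convexity, robustness means that the system is feasible after a positive displacement along each basis vector and along its negative. Each of these conditions is a linear program of polynomial size. ∎

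**Proof of Theorem B(2).** Strict hives exist: take a small positive multiple of $-\sum i_j^2$. So they form the interior of the polyhedron of bounded hives.

The boundary map is an affine surjection from all functions on $H_\tau$ to the hyperplane $\sum t_k=C$. It therefore maps the strict hives onto the interior of the polytope $\mathcal P$ of realizable vectors $t$.

Suppose there is an irreducible realization with distinct eigenvalues. Then the inequalities in (2) are strict, and (O) shows that $t$ is interior to $\mathcal P$. So $t$ comes from a strict hive.

Conversely, suppose $t$ comes from a strict hive. It is then interior to $\mathcal P$, so the inequalities in (2) are strict. The eigenvalues are distinct and $\kappa=1$. The strict hive inequalities survive small changes of the boundary values and the parameters, so the datum is robust. Apply Theorem C. ∎

**Proof of Corollary D.** The hexagon consists of $N^2-\sum(N-x_j)^2$ unit triangles. By Pick's theorem this number is $2\nu+d-2$. It follows that
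$$\operatorname{rig}=2-2\nu+\Big(\sum\mu_k^2-d\Big).$$

Suppose $\nu=0$. For an irreducible unitary representation, $\operatorname{rig}\le2$ forces distinct eigenvalues, so Theorem B(2) gives a strict hive. Conversely, a strict hive gives an irreducible unitary representation with the same three conjugacy classes as the given one, and $\operatorname{rig}=2$. An irreducible triple with $\operatorname{rig}=2$ is determined by its conjugacy classes [Ka, Theorem 1.1.2]. So the two representations are isomorphic.

We have $\nu=0$ whenever some $x_j=1$. This holds for all admissible types with $d\le5$. It also holds for $(\lfloor d/2\rfloor;1,\lfloor(d-1)/2\rfloor,\lfloor d/2\rfloor)$, which is admissible for every $d\ge3$.

Suppose $\nu>0$ and the eigenvalues are distinct. The simple representations with the given conjugacy classes form a manifold of complex dimension $2-\operatorname{rig}=2\nu$. The unitary ones form a manifold of real dimension $2\nu$. Both counts follow from the submersion above, over $\mathrm{GL}_d$ and $\mathrm U_d$ respectively. So not all of these representations are unitarizable. ∎

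## 6. Examples

**Dimension 4.** For $\tau=(2;2,1,1)$, the hexagon is a single rhombus and $\sum t_k=2$. Corollary D gives Tuba's criterion for this type in the linear form
$$0<t_1,\qquad t_2<\tfrac12<t_3,\qquad t_4<1,\qquad \tfrac56<t_2+t_3<\tfrac76,\qquad t_1+t_3<\tfrac56.$$

**Dimension 6.** The only admissible type with an interior point is $(3;2,2,2)$. All other types are settled by Corollary D(1). For this type $\sum t_k=\frac52$, and the boundary values are
$$h_n=\sum_{k=1}^n\Big(\frac{k-1}6-t_k\Big),\qquad n=0,\dots,5,$$
extended with period 6.

The central value $h_*$ of a strict hive must satisfy
$$h_{n-1}-h_n+h_{n+1}<h_*<h_k+\tfrac16\qquad\text{for all }n,k.$$
The remaining slope bounds follow from these, because $h_{n+1}-h_n<h_*-h_{n-1}$, its mirror image, and $h_n-h_*<h_*-h_{n+3}$ are consequences of the rhombus inequalities. So an irreducible unitary representation of this type with distinct eigenvalues $e(t_k)$ exists if and only if
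$$\max_n\,(h_{n-1}-h_n+h_{n+1})-\min_n h_n<\tfrac16.$$

**Dimension 12.** For $\tau=(6;4,4,4)$, three rhombus inequalities give $h(1,4,1)-h(0,4,2)\ge h(4,1,1)-h(3,1,2)$. Hence
$$t_1+t_6\ge\tfrac13+h(4,0,2)-h(3,1,2)\ge\tfrac16.$$
The normalized spectrum studied in [LD] has
$$234\,t=(-17,1,52,52,52,55,127,130,130,181,199,208).$$
It violates the inequality by $1/234$, which is the gap found there for this type by Schubert calculus.

**Horn's problem.** Take $\tau=(N;N,N,N)$, so that $H_\tau=\Delta$. By Theorem B and [KT], a spectrum occurs exactly when the three lists
$$\big(t_{jN+k}-\tfrac j3-\tfrac16\big)_{k=1}^N,\qquad j=0,1,2,$$
lie in $[-\frac16,\frac16]$ and are the spectra of three Hermitian matrices with sum zero. After scaling, every instance of Horn's problem has this form. Thus a description of the unitary spectra of $B_3$ for all types must contain a solution of Horn's problem.
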